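\documentclass[3p,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\it Proof.}}{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\def\De{\Delta}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\g{\mathfrak{g}}
\def\gl{\mathfrak{gl}}
\def\h{\mathfrak{h}}
\def\n{\mathfrak{n}}
\def\Sym{\mathfrak{S}}
\def\U{\mathrm{U}}
\def\Y{\mathcal{Y}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\ad{\operatorname{ad}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\hgt{\operatorname{ht}}

\begin{document}

\begin{frontmatter}
\title{Wigner operators and their null spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\end{frontmatter}

\section*{Introduction}

\subsection{}

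This article is about the multiplicity problem for the unitary group
$\U(n)$, as it was posed by Biedenharn and Louck. The irreducible
modules $L_\mu$ of this group are labelled by the dominant weights,
that is by the non-increasing sequences $\mu=(\mu_1,\ldots,\mu_n)$ of
integers. Fix one such module $V=L_\la$ and one of its weights $\De$.
For any dominant $\mu$ let $S(\mu)$ be the space of singular vectors of
weight $\mu+\De$ in $V\otimes L_\mu$, and let $c(\mu)$ be its dimension.
A unit vector of $S(\mu)$ determines an isometric embedding
$L_{\mu+\De}\to V\otimes L_\mu$. The matrix elements of the embedding
are the Wigner, or Clebsch--Gordan, coefficients. When $c(\mu)>1$ they
make sense only after a basis of $S(\mu)$ has been chosen.

The number $c(\mu)$ does not exceed the dimension of the weight subspace
$V^\De$, and is equal to it if all the differences $\mu_i-\mu_{i+1}$ are
large. Baird and Biedenharn \cite{BB} proposed to label the basis
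vectors, for all $\mu$ at once, by the Gelfand--Tsetlin patterns $\Ga$
of top row $\la$ and weight~$\De$. By a \emph{Wigner system} we will
mean a family of vectors $T_\Ga(\mu)\in S(\mu)$ whose non-zero members
make an orthonormal basis of $S(\mu)$ for every $\mu$. The function
$T_\Ga$ is then a \emph{Wigner operator}, or a unit tensor operator.
Its \emph{null space} is the set of all $\mu$ with $T_\Ga(\mu)=0$.
We call the system \emph{nested} if its null spaces are totally ordered
by inclusion.

Distinguished Wigner systems were found for the extremal weights $\De$
in \cite{BL}, for $n=3$ in \cite{BGL,BLCC,BLL}, and for the adjoint
module $V$ in \cite{LB1}. These systems are nested. Their normalizing
factors are square roots of rational functions of the
\emph{partial hooks}
\[
x_i=\mu_i+n-i\,,
\]
and the formulas are symmetric under simultaneous permutations of the
$x_i$ and of the $\De_i$. The pattern $\Ga$ is recovered from the
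operator by sending $\mu_n,\mu_{n-1},\ldots$ to $-\infty$. In \cite{LB1}
the same operators were singled out in four ways: by null spaces, by
limits, by parity under conjugation, and by degree. Biedenharn and Louck
expected this picture to persist for all $n$ and $\la$, with the null
spaces as the defining principle; see \cite{L1,LB2} and the book
\cite{L2}. As far as we know, such operators have not been constructed
for general $\la$ and any $n\geqslant4$.

Several related results are available. Baclawski \cite{Ba} studied the
combinatorics of null spaces. He, and Gelfand and Zelevinsky \cite{GZ},
expressed $c(\mu)$ as the number of patterns obeying certain linear
inequalities. The dual canonical basis \cite{Lu} gives bases of all the
spaces $S(\mu)$ at once, but these are not orthogonal. Other
multiplicity labels were introduced by Pan and Draayer \cite{PD}. For
each single $\mu$, an orthonormal basis can be obtained numerically
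\cite{AKHD} or by diagonalizing a Bethe algebra \cite{MTV}.

\subsection{}

We settle the problem of Biedenharn and Louck for all $n$. Their papers
describe the expected properties in words and by examples, so the formal
definitions in Subsections \ref{sec:23}, \ref{sec:31} and \ref{sec:41}
are our rendering of them. The answer consists of three parts.

Firstly, nested systems of the expected form exist for all $n$, $\la$
and $\De$. By our Theorem \ref{exist} one can take
\[
T_{\Ga_t}=\frac{P_t}{\sqrt{G_{t-1}\,G_t}}
\]
where $\Ga_1,\Ga_2,\ldots$ are the patterns in any prescribed order.
Here $P_t$ is obtained from an extremal Wigner operator by applying a
polynomial in the generators of $\gl_n$ and in the partial hooks, while
$G_t$ is a polynomial in the partial hooks. Both have the permutation
symmetry. For dominant $\mu$ and $\mu+\De$, the polynomial $G_t$
vanishes exactly when $c(\mu)<t$. When $\mu_2,\ldots,\mu_n$ all tend to
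$-\infty$, each faster than the previous one, the operator $T_\Ga$ tends
to the Gelfand--Tsetlin vector of $V$ with the pattern $\Ga$. These
properties do not determine the system, see Corollary \ref{many}.

Secondly, the rest of the expected picture is false for every
$n\geqslant4$. By Theorem \ref{nogo}, nesting of null spaces is in
general incompatible with \emph{each one} of the other three
classifications. A nested system cannot split under $\U(n-1)$ when
$\mu_n$ alone tends to $-\infty$. It cannot consist of operators of
definite parity, or of operators of definite degree. No polynomiality or
symmetry is assumed in that theorem.

Thirdly, the compatibility with $\U(n-1)$ can be restored by giving up
the nesting. In Theorem \ref{triang} we show that exactly one Wigner
system obeys a certain triangularity condition. The null space of each
of its operators is given by explicit linear inequalities, read off from
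the pattern. As $\mu_n\to-\infty$ these operators tend to their
counterparts for $\U(n-1)$. The adjoint of such an operator is
proportional to the operator with the conjugate pattern. For $n=3$ this
system differs from that of \cite{BGL}, and we claim no permutation
symmetry for it. We do not know if a system with the permutation
symmetry can always be made to split under $\U(n-1)$.

\subsection{}

The article is arranged as follows. Section \ref{sec:1} collects known
facts on the spaces $S(\mu)$ and on their scalar products. In Section
\ref{sec:2} we derive the permutation symmetry from the fact that the
Zhelobenko operators commute with natural transformations of tensor
products. In Section \ref{sec:3} we average over these operators and
then perturb the result, which gives the nested systems. Section
\ref{sec:4} contains the counterexamples. The triangular systems are
constructed in Section \ref{sec:5}. The last two sections depend only on
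Section \ref{sec:1}.

\section{Multiplicity spaces}
\label{sec:1}

\subsection{}
\label{sec:11}

We work over $\RR$ and assume that $n\geqslant2$. Let $\g=\gl_n$ with the
matrix units $E_{ij}$, and put $e_i=E_{i,i+1}$ and $f_i=E_{i+1,i}$. Write
$\g=\n_-\oplus\h\oplus\n_+$ where $\h$ consists of the diagonal matrices
and $\n_+$ is generated by the $e_i$. The symmetric group $\Sym_n$ acts
on every $L_\mu$ via permutation matrices. Let $\sigma_i$ be the
transposition of $i$ and $i+1$.

Each $L_\mu$ has a scalar product for which $E_{ij}$ is adjoint to
$E_{ji}$. Fix a unit highest vector $v_\mu$. The vectors obtained from
$v_\mu$ by applying polynomials in the $E_{ij}$ with rational
coefficients will be called rational. Their scalar products are rational
numbers. Throughout, we write
\[
x=(x_1,\ldots,x_n)\,,\qquad m_i=\mu_i-\mu_{i+1}\,,\qquad r=\dim V^\De.
\]

A \emph{pattern} $\Ga$ of top row $\la$ is an array of integers
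$\ga_{kj}$ with $1\leqslant j\leqslant k\leqslant n$ such that
$\ga_{nj}=\la_j$ and
$\ga_{k+1,j}\geqslant\ga_{kj}\geqslant\ga_{k+1,j+1}$. Denote its $k$th
row by $\ga_k$. The module $V=L_\la$ has an orthonormal Gelfand--Tsetlin
basis of vectors $\xi_\Ga$. For each $k$ the vector $\xi_\Ga$ lies in
the $\gl_k$-isotypic component of $V$ of highest weight $\ga_k$. The
pattern has weight $\De$ if the entries of $\ga_k$ add up to
$\De_1+\ldots+\De_k$ for all $k$, and then $\xi_\Ga\in V^\De$. We choose
the signs so that the basis contains $v_\la$, and all matrix elements of
the $e_k$ are non-negative. Each $\xi_\Ga$ is a positive multiple of a
rational vector. For these facts see \cite{M}. For $1\leqslant k<n$ put
\begin{equation}
\label{eps}
\ep_k(\Ga)=\max_{1\leqslant s\leqslant k}
\Bigl(\,\sum_{j\leqslant s}(\ga_{k+1,j}-\ga_{kj})
-\sum_{j<s}(\ga_{kj}-\ga_{k-1,j})\Bigr).
\end{equation}
Call $\Ga$ \emph{admissible} for $\mu$ if $\ep_k(\Ga)\leqslant m_k$ for
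all $k$.

\subsection{}
\label{sec:12}

Any $s\in S(\mu)$ is the sum of a vector $\ell(s)\otimes v_\mu$ and of a
vector orthogonal to $V\otimes v_\mu$. This defines a linear map
$\ell:S(\mu)\to V^\De$. Part (i) of the next proposition is due to
Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}. Part (ii) is the
Littlewood--Richardson rule in the form of \cite{GZ}.

\begin{prop}
\label{prv}
{\rm(i)} The map $\ell$ is injective, and its image is
\[
K(\mu)=\{\,v\in V^\De\mid e_k^{\,m_k+1}v=0\ \text{ for all }\ k\,\}\,.
\]
{\rm(ii)} The number of patterns of weight $\De$ admissible for $\mu$ is
equal to $c(\mu)$.
\end{prop}

Suppose that a Wigner system is nested. Number its patterns so that the
null spaces increase. Exactly $c(\mu)$ operators are non-zero at $\mu$,
and therefore
\begin{equation}
\label{nest}
T_{\Ga_t}(\mu)\neq0
\quad\text{if and only if}\quad
t\leqslant c(\mu)\,.
\end{equation}
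In particular, for a nested system the set of all $\Ga$ with
$T_\Ga(\mu)\neq0$ depends only on $c(\mu)$.

\subsection{}
\label{sec:13}

The adjoint map $\ell^*$ sends $v\in V^\De$ to the orthogonal projection
of $v\otimes v_\mu$ on $S(\mu)$. Consider the operator
$Q(\mu)=\ell\,\ell^*$ on $V^\De$. For $i<j$ put
$h_{ij}=x_i-x_j+\De_i-\De_j$ and define an operator on $V^\De$ by the
terminating series
\begin{equation}
\label{Z}
Z_{ij}(x)=\sum_{k\geqslant0}\,
\frac{(-1)^k\,E_{ji}^{\,k}\,E_{ij}^{\,k}}
{k!\,(h_{ij}+1)\cdots(h_{ij}+k)}\,.
\end{equation}
It tends to the identity as $|x_i-x_j|\to\infty$. Formulas of the
following kind are known, see for instance \cite{KO2}. We include a
proof.

\begin{prop}
\label{gram}
If both $\mu$ and $\mu+\De$ are dominant, then
\[
Q(\mu)=Z_{12}\,(Z_{13}\,Z_{23})\cdots(Z_{1n}\cdots Z_{n-1,n})\,.
\]
\end{prop}

\begin{proof}
Let $\beta_1,\ldots,\beta_l$ be the positive roots in the order of the
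above factors. Let $p_s$ be the series \eqref{Z} for the root $\beta_s$,
regarded as an operator on the subspace of $V\otimes L_\mu$ of weight
$\mu+\De$. It is self-adjoint. Our order of roots is normal. By
\cite{AST} the product $p_1\cdots p_l$ is the projector onto $S(\mu)$
which kills the image of $\n_-$. That is the orthogonal projector.

For each $s$ the roots
$-\beta_1,\ldots,-\beta_s,\beta_{s+1},\ldots,\beta_l$ make a positive
system. Let $\mathfrak m_s$ be the corresponding nilpotent subalgebra,
and put $A_s=\U(\mathfrak m_s)\,v_\mu$. Thus $A_0=\RR v_\mu$. For $s>0$
the subspaces $\mathfrak m_s$ and $\h$ together with the root vector of
$\beta_s$ span a parabolic subalgebra containing $\mathfrak m_{s-1}$.
That root vector kills $v_\mu$. Hence the parabolic subalgebra preserves
$A_s$, and $A_s\supset A_{s-1}$. It follows that
\[
p_{s-1}\cdots p_1\,(V^\De\otimes v_\mu)\subset V\otimes A_{s-1}\,.
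\]
On the other hand, $p_s(v\otimes v_\mu)$ is the sum of
$Z_{ij}\,v\otimes v_\mu$, where $(i,j)$ corresponds to $\beta_s$, and of
tensors whose second factors have weights $\mu-k\beta_s$ with $k>0$.
These weights do not occur in $A_{s-1}$. So in the scalar product of
$p_1\cdots p_l\,(v\otimes v_\mu)$ with $v'\otimes v_\mu$ we can replace
$p_l,\ldots,p_1$ one after another by the operators $Z_{ij}\otimes1$.
\end{proof}

The squared distance between $\ell^*v$ and $v\otimes v_\mu$ equals
$(v,v)-(Q(\mu)\,v,v)$. This gives the next corollary.

\begin{cor}
\label{far}
If all the $m_i$ tend to infinity, then $Q(\mu)\to1$ and
$|\,\ell^*v-v\otimes v_\mu\,|\to0$.
\end{cor}

\section{Zhelobenko operators}
\label{sec:2}

\subsection{}
\label{sec:21}

Take two irreducible modules $V'$ and $V$. Denote by $\Y(V',V)$ the space
of rational $\g$-invariants in $\Hom(V',V)\otimes\U(\g)$. Any element $y$
of this space gives an intertwining map $V'\otimes M\to V\otimes M$ for
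every $\g$-module $M$.

Consider the $\g$-bimodule $B=V\otimes\U(\g)$. Here $\g$ acts diagonally
on the left, and by multiplication in the second factor on the right. By
the Poincar\'e--Birkhoff--Witt theorem,
\[
B/(\n_-B+B\,\n_+)=V\otimes\U(\h)\,.
\]
We evaluate $\U(\h)$ at $\mu$, and so regard this quotient as the space
of $V$-valued polynomials in $x$. The element $y$ defines a map of
bimodules $V'\otimes\U(\g)\to V\otimes\U(\g)$. On the quotients it acts
as a weight-preserving map $\hat y(x):V'\to V$, which is a polynomial in
$x$ with rational coefficients. The vectors $y(v\otimes v_\mu)$ and
$\hat y(x)\,v\otimes v_\mu$ are equal modulo $\n_-(V\otimes L_\mu)$.
Therefore
\begin{equation}
\label{yhat}
y\,\ell^*v=\ell^*\,\hat y(x)\,v\,.
\end{equation}

\subsection{}
\label{sec:22}

Let $\bar B$ be the localization of $B$ relative to the elements
$E_{aa}-E_{bb}+s$ where $a\neq b$ and $s\in\ZZ$. Fix $i$ and put
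$H=E_{ii}-E_{i+1,i+1}$. We need the following result of Zhelobenko
\cite{Z}, for which see also \cite{KO1,KNV}. The map $B\to\bar B$ given by
\begin{equation}
\label{zhel}
b\,\mapsto\sum_{k\geqslant0}\,
\bigl(k!\,H(H-1)\cdots(H-k+1)\bigr)^{-1}
e_i^{\,k}\,\ad_{f_i}^{\,k}(\sigma_i\,b)
\end{equation}
gives rise to a linear operator $\eta_i$ on
$\bar B/(\n_-\bar B+\bar B\,\n_+)$. This operator is semilinear over the
functions of $x$, on which it acts by exchanging $x_i$ and $x_{i+1}$.
The commutation argument in the next proof is the one used by Khoroshkin
and Nazarov for Cherednik algebras in \cite[Theorem 3.6]{KN}.

\begin{prop}
\label{natural}
For any $y\in\Y(V',V)$ we have an equality of maps on the subspace of
$V'$ of weight $\De$,
\[
\hat y(\sigma_ix)\,\sigma_i\,Z_{i,i+1}(x)
=\sigma_i\,Z_{i,i+1}(x)\,\hat y(x)\,.
\]
\end{prop}

\begin{proof}
Apply \eqref{zhel} to $b=v\otimes1$ where $v$ has weight $\De$. Modulo
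$B\,\n_+$ we have
\[
e_i^{\,k}\,\ad_{f_i}^{\,k}(\sigma_i\,b)
=\sigma_i\,f_i^{\,k}e_i^{\,k}\,v\otimes1\,.
\]
At the point $\sigma_ix$ the left action of $H$ on this element is the
multiplication by $-h_{i,i+1}-1$. So for any function $F$ with values of
weight $\De$,
\[
(\eta_iF)(\sigma_ix)=\sigma_i\,Z_{i,i+1}(x)\,F(x)\,.
\]
The formula \eqref{zhel} involves only the bimodule structure and the
action of $\sigma_i$. The map $y$ commutes with both, because $y$ is
invariant under the group $\mathrm{GL}_n$. Hence $y\,\eta_i=\eta_i\,y$.
It remains to apply the last equality to the constant functions.
\end{proof}

\subsection{}
\label{sec:23}

Until the end of Section \ref{sec:3} we let $\De$ run through the
$\Sym_n$-orbit of a dominant weight $\delta$ of~$V$. The number $r$ is
the same for all these $\De$. Each subspace $L_\delta^\De$ is spanned by
a rational unit vector $\zeta_\De$, obtained from $v_\delta$ by a
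permutation.

\begin{cor}
\label{cocycle}
For every $\De$ and $w\in\Sym_n$ there is a rational function
$R_w(x):V^\De\to V^{w\De}$ such that for all $y\in\Y(L_\delta,V)$
\[
\hat y(wx)\,\zeta_{w\De}=R_w(x)\,\hat y(x)\,\zeta_\De\,.
\]
If $|x_i-x_j|\to\infty$ for all $i\neq j$, then $R_w(x)$ tends to an
invertible map.
\end{cor}

\begin{proof}
We have $\sigma_iZ_{i,i+1}(x)\,\zeta_\De=g(x)\,\zeta_{\sigma_i\De}$ where
$g(x)$ tends to $1$ or to $-1$. For $w=\sigma_i$ take
$R_w(x)=g(x)^{-1}\sigma_iZ_{i,i+1}(x)$. For other $w$ compose these maps.
\end{proof}

Let $\mu$ and $\mu+\De$ be dominant. The vector $\zeta_\De$ is extremal
and $m_k\geqslant\De_{k+1}-\De_k$, so that $e_k^{\,m_k+1}\zeta_\De=0$. By
Proposition \ref{prv}(i) the singular vectors of weight $\mu+\De$ in
$L_\delta\otimes L_\mu$ form a line. It is spanned by the unit vector
\[
X(\mu)=\ell^*\zeta_\De\,/\,|\,\ell^*\zeta_\De\,|\,.
\]
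This is the extremal Wigner operator of \cite{BL}. For
$y\in\Y(L_\delta,V)$ put $y(\mu)=y\,X(\mu)\in S(\mu)$. If $\mu+\De$ is
not dominant then put $y(\mu)=0$. The dependence on $\De$ is suppressed
in this notation.

By an \emph{invariant polynomial} we mean a family of polynomials
$a_\De\in\QQ[x]$ such that
\[
a_{w\De}(wx)=a_\De(x)\quad\text{for all}\quad w\in\Sym_n\,.
\]
A \emph{symmetric operator} is a finite sum of functions of $\mu$ and
$\De$ of the form $a_\De(x)\,y(\mu)$, where $a$ is an invariant
polynomial. Note that one and the same $y$ serves here for all $\De$.

\begin{prop}
\label{span}
{\rm(i)} The scalar product of any two symmetric operators is given by
an invariant polynomial, whenever $\mu$ and $\mu+\De$ are dominant.
\\
{\rm(ii)} There are $y_1,\ldots,y_p\in\Y(L_\delta,V)$ such that the
vectors $y_1(\mu),\ldots,y_p(\mu)$ span $S(\mu)$ for all $\mu$ and $\De$.
\end{prop}

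\begin{proof}
(i) Take the adjoint in the first tensor factor of $y$, and apply the
anti-automorphism $E_{ij}\mapsto E_{ji}$ in the second. We get an element
$y^*\in\Y(V,L_\delta)$, and $(y(\mu),y'(\mu))$ is the eigenvalue of
$b=y^*y'$ on $X(\mu)$. By \eqref{yhat} this is the eigenvalue of
$\hat b(x)$ on $\zeta_\De$, which is a polynomial in $x$. It is invariant
by Proposition \ref{natural} with both modules equal to $L_\delta$,
because the function $g(x)$ in the previous proof is not zero.

(ii) The map $\U(\g)\to\End L_\mu$ is onto. By complete reducibility, the
image of $\Y(L_\delta,V)$ spans the space of all intertwining maps
$L_\delta\otimes L_\mu\to V\otimes L_\mu$. So the vectors $y(\mu)$ span
$S(\mu)$. By a theorem of Kostant \cite{K} the space $\Y(L_\delta,V)$ is
a finitely generated module over the rational form of the centre of
$\U(\g)$. The centre acts on $L_\mu$ by scalars, so any finite set of
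generators will do.
\end{proof}

\section{Nested systems}
\label{sec:3}

\subsection{}
\label{sec:31}

For each $\De\in\Sym_n\,\delta$ number the patterns of weight $\De$ in
any way as $\Ga_1,\ldots,\Ga_r$. In this section $o(1)$ denotes a vector
whose length tends to zero when
\begin{equation}
\label{regime}
\mu_1\ \text{is fixed},\qquad
\mu_2\to-\infty\,,\qquad
\mu_{i+1}/\mu_i\to+\infty\quad\text{for}\quad 1<i<n\,.
\end{equation}
Under \eqref{regime} all the $m_i$ tend to infinity, and all the ratios
$x_i/x_{i+1}$ tend to zero.

\begin{prop}
\label{asym}
There are symmetric operators $W_1,\ldots,W_r$ such that for every $\De$
\[
W_t(\mu)=a_t(\mu)\,\bigl(\,\xi_{\Ga_t}\otimes v_\mu+o(1)\bigr)
\]
where the numbers $a_t(\mu)$ are bounded from below by a positive
constant.
\end{prop}

\begin{proof}
Take $y_1,\ldots,y_p$ from Proposition \ref{span}. Let
$B_\De(x):\RR^p\to V^\De$ send the $a$th standard basis vector to
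$\hat y_a(x)\,\zeta_\De$. By Corollary \ref{cocycle},
\begin{equation}
\label{BR}
B_{w\De}(wx)=R_w(x)\,B_\De(x)\,.
\end{equation}
Suppose that all the $m_i$ are large. Then $\ell^*$ is bijective, so
$B_\De(x)$ is onto by \eqref{yhat}. All the maps \eqref{BR} are then onto
as well. Hence the symmetric polynomial
\[
d(x)=\prod_{w,\,\De}\,\det\bigl(B_\De(wx)\,B_\De(wx)^*\bigr)
\]
is positive at such points. It has rational coefficients and the points
are integral, so these values are bounded from below by a positive
constant. The map
\[
C_\De(x)=d(x)\,B_\De(x)^*\bigl(B_\De(x)\,B_\De(x)^*\bigr)^{-1}
\]
is a polynomial in $x$ with rational coefficients, and
$B_\De(x)\,C_\De(x)=d(x)$.

Let $v_{t,\De}\in V^\De$ be a rational positive multiple of
$\xi_{\Ga_t}$. Put $\phi(x)=x_2^{2}\,x_3^{4}\cdots x_n^{2n-2}$. The $p$
coordinates of the vector
\[
b_{t,\De}(x)=\sum_{w\in\Sym_n}\phi(wx)\,C_{w\De}(wx)\,v_{t,w\De}
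\]
are invariant polynomials. Let $W_t$ be the combination of
$y_1,\ldots,y_p$ with these coefficients. By \eqref{yhat} and \eqref{BR},
\[
|\,\ell^*\zeta_\De\,|\cdot W_t(\mu)=\ell^*B_\De(x)\,b_{t,\De}(x)
=d(x)\sum_{w\in\Sym_n}\phi(wx)\,\ell^*R_w(x)^{-1}v_{t,w\De}\,.
\]
For $w\neq1$ the ratio $\phi(wx)/\phi(x)$ is a non-empty product of
factors $(x_i/x_{i+1})^2$. So it tends to zero, while $R_w(x)^{-1}$ stays
bounded. The right hand side is therefore equal to
$d(x)\,\phi(x)\,(\ell^*v_{t,\De}+o(1))$. Now use Corollary \ref{far} for
$V$ and for $L_\delta$.
\end{proof}

\subsection{}
\label{sec:32}

The first $t$ of the operators $W_1,\ldots,W_r$ may be linearly dependent
at some $\mu$ with $c(\mu)\geqslant t$, and there may be infinitely many
such $\mu$. We remove all these dependences by a single perturbation.
It relies on the integrality of the partial hooks.

\begin{theorem}
\label{exist}
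For any $n$, $\la$ and $\delta$, and for any numberings of the patterns,
there are symmetric operators $P_1,\ldots,P_r$ and invariant polynomials
$G_0=1,G_1,\ldots,G_r$ with the following properties. Here $\De$ is any
weight in $\Sym_n\,\delta$, while $\mu$ and $\mu+\De$ are dominant.
\\
{\rm(i)} If $t\leqslant c(\mu)$ then $G_t(x)>0$. If $t>c(\mu)$ then
$G_t(x)=0$ and $P_t(\mu)=0$.
\\
{\rm(ii)} The vectors
\[
T_{\Ga_t}(\mu)=\frac{P_t(\mu)}{\sqrt{G_{t-1}(x)\,G_t(x)}}
\quad\text{with}\quad t\leqslant c(\mu)
\]
make an orthonormal basis of $S(\mu)$. Extended by zero, they form a
nested Wigner system.
\\
{\rm(iii)} Under \eqref{regime} we have
$T_\Ga(\mu)=\xi_\Ga\otimes v_\mu+o(1)$ for every $\Ga$.
\end{theorem}

\begin{proof}
Let $u$ be a variable. Put $N=p\,r^2+2$ and
\[
Y_t=u^N\,W_t+\sum_{a=1}^p u^{ta}\,y_a
\quad\text{for}\quad t=1,\ldots,r\,.
\]
Let $D_t(x,u)$ be the Gram determinant of $Y_1(\mu),\ldots,Y_t(\mu)$.
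By Proposition \ref{span}(i) it is a polynomial in $u$ whose coefficients
are invariant polynomials.

Fix $\mu$ and $t\leqslant c(\mu)$. Let us show that $D_t(x,u)$ is not zero
as a polynomial in $u$. The vectors $y_a(\mu)$ span $S(\mu)$. Hence the
map which sends a linear function $\psi$ on $S(\mu)$ to the polynomial
$\sum_a\psi(y_a(\mu))\,u^a$ is injective. We can therefore choose
$\psi_1,\ldots,\psi_t$ so that the corresponding polynomials
$F_1,\ldots,F_t$ have degrees $d_1<\ldots<d_t$. In the determinant of the
matrix with the entries $F_i(u^{\,j})$, the diagonal term has a strictly
larger degree than any other term, by the rearrangement inequality. So
that determinant is a non-zero polynomial, of degree less than $N$. It
is congruent modulo $u^N$ to the determinant of the matrix with the
entries $\psi_i(Y_j(\mu))$. Thus $Y_1(\mu),\ldots,Y_t(\mu)$ are linearly
independent for almost all real $u$, as required.

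Let $q$ be a common denominator of the coefficients of all the
polynomials $D_t$ for all $\De$. Choose positive integers $A$ and $e$ so
large that at every integral point $x$ the number
\[
u(x)=A\,(1+x_1^2+\ldots+x_n^2)^e
\]
exceeds by more than one the absolute value of every coefficient of every
$qD_t(x,u)\in\ZZ[u]$. By Proposition \ref{span}(i) we can also ensure
that $u(x)\geqslant|\,y_1(\mu)|+\ldots+|\,y_p(\mu)|$. Any root of a
non-zero polynomial with integer coefficients is at most one more, in
absolute value, than the largest absolute value of a coefficient. So the
invariant polynomial
\[
G_t(x)=D_t(x,u(x))
\]
is not zero for $t\leqslant c(\mu)$. Being a Gram determinant, it is then
positive. For $t>c(\mu)$ it vanishes.

From now on set $u=u(x)$, so that each $Y_t$ is a symmetric operator.
Replace the last row of the Gram matrix of $Y_1,\ldots,Y_t$ by these
operators themselves, and let $P_t$ be the resulting determinant. It is
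a symmetric operator too. The vector $P_t(\mu)$ is orthogonal to
$Y_1(\mu),\ldots,Y_{t-1}(\mu)$, and its squared length is
$G_{t-1}(x)\,G_t(x)$. This proves (i) and (ii). Moreover, the basis in
(ii) is obtained from the vectors $Y_t(\mu)$ by the Gram--Schmidt process.

The length of $Y_t(\mu)-u^NW_t(\mu)$ is at most
$u^{pr+1}\leqslant u^{N-1}$, and $u\to\infty$ under \eqref{regime}. By
Proposition \ref{asym} the vector $Y_t(\mu)$ is then a positive multiple
of $\xi_{\Ga_t}\otimes v_\mu+o(1)$. Since the vectors $\xi_{\Ga_t}$ are
orthonormal, we get (iii).
\end{proof}

\begin{cor}
\label{many}
If $r>1$ then for any fixed numberings there are infinitely many Wigner
systems as in Theorem \ref{exist}. They all have the same null spaces.
\end{cor}

\begin{proof}
Fix $\mu$ such that $W_1(\mu)$ and $W_2(\mu)$ are linearly independent.
For any $b\in\QQ$, Proposition \ref{asym} remains true if we replace
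$W_1$ by $(1+x_1^2+\ldots+x_n^2)\,W_1+b\,W_2$. When $A\to\infty$ in the
above proof, the direction of $T_{\Ga_1}(\mu)$ tends to that of the new
vector $W_1(\mu)$. For different $b$ these directions are different.
\end{proof}

\section{Obstructions}
\label{sec:4}

\subsection{}
\label{sec:41}

We now formalize the other three classifications from \cite{LB1}. Put
$\mu'=(\mu_1,\ldots,\mu_{n-1})$. The $\gl_{n-1}$-submodule of $L_\mu$
generated by $v_\mu$ will be identified with $L_{\mu'}$. For any pattern
$\Ga$ the module $V$ has a unique $\gl_{n-1}$-submodule $L_{\ga_{n-1}}$.
We say that a Wigner system \emph{splits under} $\U(n-1)$ if for all
$\Ga$ and $\mu'$ the distance from $T_\Ga(\mu)$ to the subspace
$L_{\ga_{n-1}}\otimes L_{\mu'}$ tends to zero as $\mu_n\to-\infty$.

For the remaining two notions let $\De=0$. Then we can identify
\[
S(\mu)=\Hom_\g(L_\mu,V\otimes L_\mu)=(V\otimes\End L_\mu)^\g.
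\]
Let $\theta$ be the automorphism $E_{ij}\mapsto-E_{ji}$ of $\g$. It turns
$L_\mu$ into $L_{\bar\mu}$ where $\bar\mu=(-\mu_n,\ldots,-\mu_1)$.
Suppose that $\la=\bar\la$, and fix a compatible action of $\theta$ on
$V$. If $\mu=\bar\mu$ then $\theta$ acts on the quotient $\End L_\mu$ of
$\U(\g)$, and hence on $S(\mu)$. A system has \emph{definite parities} if
for all such $\mu$ we have $\theta\,T_\Ga(\mu)=\pm\,T_\Ga(\mu)$, with the
sign depending only on $\Ga$.

Let $\U_d\subset\U(\g)$ be the subspace of elements of degree at most
$d$. Denote by $S_d(\mu)$ the image of $(V\otimes\U_d)^\g$ in $S(\mu)$.
A system has \emph{definite degrees} if there are integers $d(\Ga)$ such
that for all $d$ and $\mu$ the space $S_d(\mu)$ is spanned by the vectors
$T_\Ga(\mu)$ with $d(\Ga)\leqslant d$.

\subsection{}
\label{sec:42}

In this subsection $n\geqslant4$, while $\la=(q,0,\ldots,0,-q)$ and
$\De=0$. The rows of a pattern of weight zero are $\ga_1=(0)$ and
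$\ga_k=(j_k,0,\ldots,0,-j_k)$, where
$0=j_1\leqslant j_2\leqslant\ldots\leqslant j_n=q$. From \eqref{eps} we
get $\ep_k(\Ga)=j_{k+1}-j_k$. Hence the patterns admissible for $\mu$
correspond to the sequences of integers $(a_1,\ldots,a_{n-1})$ such that
\begin{equation}
\label{seq}
a_1+\ldots+a_{n-1}=q
\quad\text{and}\quad
0\leqslant a_k\leqslant m_k\,.
\end{equation}

The traceless matrices of rank at most one form the cone of highest
vectors of the adjoint module. We realize $V$ as the space of polynomial
functions of degree $q$ on this cone. All automorphisms of
$\mathfrak{sl}_n$ act on that space. In particular, this fixes the action
of $\theta$.

\begin{prop}
\label{trace}
Let $\mu=\bar\mu$.
\\
{\rm(i)} The trace of $\theta$ on $S(\mu)$ is the number of those
sequences \eqref{seq} where $a_k=a_{n-k}$ for all $k$.
\\
{\rm(ii)} On the quotient $S_d(\mu)/S_{d-1}(\mu)$ the automorphism
$\theta$ acts as $(-1)^{q+d}$.
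\end{prop}

\begin{proof}
Regard the elements of $\mathfrak{sl}_n$ as linear functions on the cone
via the trace form. Let $\omega_k$ be the traceless diagonal matrices
such that $[\omega_k,e_l]=\delta_{kl}\,e_l$. Every traceless diagonal is
the diagonal of a matrix from the cone, for instance of one with equal
columns. So the monomials
$\omega_1^{a_1}\cdots\omega_{n-1}^{a_{n-1}}$ of degree $q$ are linearly
independent in $V$. Such a monomial is killed by $e_k^{\,a_k+1}$. By
Proposition \ref{prv} the monomials obeying \eqref{seq} make a basis of
$K(\mu)$. By taking all the $m_k$ large, we see that the monomials of
degree $q$ span $V^0$.

(i) Let $\tau$ be the composition of $\theta$ with the conjugation by the
antidiagonal matrix with alternating entries $\pm1$. It exchanges
$e_k,f_k,\omega_k$ with $e_{n-k},f_{n-k},\omega_{n-k}$ respectively. The
group $\mathrm{GL}_n$ acts on $\g$-invariants trivially, so $\tau$ and
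$\theta$ act on $S(\mu)$ in the same way. On $L_\mu$ the automorphism
$\tau$ is implemented by an operator which fixes $v_\mu$ and preserves
$\n_-L_\mu$. Hence the isomorphism $\ell:S(\mu)\to K(\mu)$ commutes with
$\tau$. But $\tau$ permutes our basis of $K(\mu)$ by reversing the
sequences \eqref{seq}.

(ii) The space in question is a quotient of the space of equivariant
polynomial maps $\g\to V$, homogeneous of degree $d$. Such a map is
determined by its restriction $\h\to V^0$. The automorphism $\theta$ acts
as $-1$ on $\h$, and as $(-1)^q$ on $V^0$.
\end{proof}

\subsection{}
\label{sec:43}

The substance of the next theorem is in its parts (i) to (iii). Part (iv)
is a mere count by the Littlewood--Richardson rule in the spirit of
\cite{Ba}, and we claim no novelty for it.

\begin{theorem}
\label{nogo}
Let $n\geqslant4$. For each of the following properties there are $\la$
and $\De$ such that no nested Wigner system has this property:
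\\
{\rm(i)} it splits under $\U(n-1)$;
\\
{\rm(ii)} it has definite parities;
\\
{\rm(iii)} it has definite degrees;
\\
{\rm(iv)} its null spaces are pairwise distinct.
\end{theorem}

\begin{proof}
(i) Take $\la=(3,0,\ldots,0,-3)$ and $\De=0$. Suppose that a system
splits. Fix $\mu'$ and let $-\mu_n$ be large. For a given row $\ga$,
project the non-zero vectors $T_\Ga(\mu)$ with $\ga_{n-1}=\ga$
orthogonally to $L_\ga\otimes L_{\mu'}$. The projections are
$\gl_{n-1}$-singular of weight $\mu'$. They are almost orthonormal, and so
linearly independent. By Proposition \ref{prv}(ii) for $\gl_{n-1}$ their
number does not exceed the number of admissible patterns with
$\ga_{n-1}=\ga$. Each of these two numbers gives $c(\mu)$ when summed
over $\ga$. So they are equal for every $\ga$.

Now let $(m_1,\ldots,m_{n-2})$ be either $(1,1,0,\ldots,0)$ or
$(3,0,\ldots,0)$. By \eqref{seq} we have $c(\mu)=4$ in both cases. The
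equality $j_{n-1}=3$ holds for no admissible pattern in the first case,
and for one in the second. Hence the sets of non-vanishing operators in
the two cases are different. By \eqref{nest} the system is not nested.

(ii),(iii) Take $\la$ and $\De$ as in Subsection \ref{sec:42}. Suppose
that a nested system has either of these two properties. For
$\mu=\bar\mu$ the trace of $\theta$ on $S(\mu)$ is then a sum of signs
over the patterns with $T_\Ga(\mu)\neq0$, each sign depending only on
$\Ga$. In the case of (iii) this follows from Proposition
\ref{trace}(ii). By \eqref{nest} the trace depends only on $c(\mu)$.
Let us compare this with Proposition \ref{trace}(i).

For $n=4$ take $q=3$. The weights $(3,0,0,-3)$ and $(3,2,-2,-3)$ both
have $c(\mu)=4$. The traces are $0$ and $2$ respectively.

For $n\geqslant5$ take $q=26$. The weight $(26,0,\ldots,0,-26)$ has
$c(\mu)=27$ and the trace $1$. For the weight
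$(15,13,0,\ldots,0,-13,-15)$ the non-zero bounds in \eqref{seq} are
$2,13,13,2$. The four differences $m_k-a_k$ add up to $4$. Sorting the
solutions by the sum of the two outer differences, we get
\[
c(\mu)=1\cdot5+2\cdot4+3\cdot3+2\cdot2+1\cdot1=27\,.
\]
The solutions with $a_k=a_{n-k}$ are given by $a_1+a_2=13$ and
$a_1\leqslant2$. So the trace is $3$. For every $n\geqslant4$ we have
reached a contradiction.

(iv) Take $\la=(4,3,1,0,\ldots,0)$ and $\De=(2,2,2,2,0,\ldots,0)$. There
are seven patterns. They all have $\ep_k=0$ for $k>3$, and
\[
\begin{array}{c|ccccccc}
\ga_3&321&321&420&420&420&411&330\\
\ga_2&31&22&40&31&22&31&31\\ \hline
\ep_1\,\ep_2\,\ep_3&102&011&201&110&020&111&111
\end{array}
\]
If one of $m_1,m_2,m_3$ is zero then $c(\mu)\leqslant2$. Otherwise
$c(\mu)\geqslant4$. By \eqref{nest} the third and the fourth null spaces
of a nested system coincide.
\end{proof}

\section{Triangular systems}
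\label{sec:5}

\subsection{}
\label{sec:51}

In this section $\la$ and $\De$ are arbitrary again. Define the
\emph{height} of a pattern by
\begin{equation}
\label{height}
\hgt\Ga=\sum_{k=1}^{n-1}\,\sum_j\,(k+1-2j)\,\ga_{kj}\,.
\end{equation}
Expand a non-zero vector of $V^\De$ in the Gelfand--Tsetlin basis. The
sum of the terms of maximal height will be called its \emph{top part}.
The next proof uses leading monomials and products of $2\times2$ minors,
much as in the treatment of the Littlewood--Richardson rule by Howe and
Lee~\cite{HL}. The bracketing in it is the usual one from the theory of
crystals.

\begin{prop}
\label{top}
The top parts of the non-zero vectors of $K(\mu)$ span the same subspace
of $V^\De$ as the vectors $\xi_\Ga$ with $\Ga$ admissible for $\mu$.
\end{prop}

\begin{proof}
Both subspaces have dimension $c(\mu)$. So it suffices to prove that if
$e_k^{\,m+1}v=0$, then every $\Ga$ occurring in the top part of $v$ has
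$\ep_k(\Ga)\leqslant m$. Adding a constant to all entries of a pattern
changes neither \eqref{eps} nor \eqref{height}. Hence we may assume that
$\la_n\geqslant0$.

Consider the polynomials in the entries $z_{jl}$ of an $n\times n$
matrix. Let $\g$ act on the column index $l$, and let a second copy $\g'$
of $\gl_n$ act on the row index $j$. By the $(\gl_n,\gl_k)$ duality
\cite{HL}, the polynomials in the first $k$ columns decompose into the sum
of the modules $L'_\ga\otimes L_\ga$ of $\g'\oplus\gl_k$, over all
partitions $\ga$ with at most $k$ parts. We identify $V$ with the space of
$\g'$-singular polynomials of weight $\la$. For a monomial $z^A$ with the
matrix of exponents $A$, put $\ga_{kj}(A)=A_{j1}+\ldots+A_{jk}$. Define
$\hgt A$ by \eqref{height} with $j=1,\ldots,n$. For each pattern $\Ga$,
with its rows extended by zeros, there is a unique matrix $A(\Ga)$ such
that $\ga_{kj}(A(\Ga))=\ga_{kj}$.

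We claim that $\xi_\Ga$ is a non-zero multiple of $z^{A(\Ga)}$ plus
monomials of smaller height. If $z^A$ occurs in $\xi_\Ga$ then each
$\ga_k(A)$ is a weight of $L'_{\ga_k}$. Hence $\hgt A<\hgt\Ga$ unless
$A=A(\Ga)$. Further, let $p_k$ be the coefficient in $\xi_\Ga$ of that
part of $z^{A(\Ga)}$ which involves the columns $k+1,\ldots,n$. Suppose
that $p_k$ is a non-zero $\g'$-singular vector of weight $\ga_k$, as is
the case for $k=n$. It lies in the tensor product of
$L'_{\ga_{k-1}}\otimes L_{\ga_{k-1}}$ with the polynomials in the $k$th
column. By Proposition \ref{prv}(i) for $\g'$, its component along the
highest vector of $L'_{\ga_{k-1}}$ is not zero. That component is
$p_{k-1}$ times a monomial in the $k$th column. So the same supposition
holds for $p_{k-1}$, and the claim follows by induction.

Now fix $k$. For any monomial $z^A$ write its variables from the columns
$k$ and $k+1$ as a word, with repetitions. Go through the rows from the
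top, and in each row put the letters $z_{j,k+1}$ first. Regard the letters
from the column $k$ as opening brackets, and the others as closing ones.
The number of unmatched closing brackets is
\[
\ep(A)=\max_s\,\Bigl(\,\sum_{j\leqslant s}A_{j,k+1}-\sum_{j<s}A_{jk}\Bigr).
\]
For $A=A(\Ga)$ this equals $\ep_k(\Ga)$. Indeed, the terms with $s>k$ do
not exceed the term with $s=k$, because $\ga_{k+1,k+1}\leqslant\ga_{kk}$.

A matched pair has the form $z_{ik}\,z_{j,k+1}$ with $i<j$. In $z^A$
replace every such pair by the minor
$z_{ik}\,z_{j,k+1}-z_{jk}\,z_{i,k+1}$. The resulting polynomial $D_A$ is
equal to $z^A$ plus monomials of smaller height. So the $D_A$ make a
basis of the polynomial ring. The derivation $e_k$ kills the minors.
Therefore
\[
e_k^{\,\ep(A)}D_A=\ep(A)!\;D_{A^+}
\quad\text{and}\quad
e_k\,D_{A^+}=0\,,
\]
where $A^+$ is obtained by turning all unmatched closing brackets into
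opening ones. That operation keeps the letters in the prescribed order
and does not change the matched pairs. Thus $A$ is determined by $A^+$
and $\ep(A)$.

Expand $v$ in the basis of the $D_A$, and let $\ep$ be the largest value
of $\ep(A)$ occurring. By the above $e_k^{\,\ep}v\neq0$, so that
$\ep\leqslant m$. In particular, all monomials of maximal height in $v$
have $\ep(A)\leqslant m$. By our claim, these are exactly the monomials
$z^{A(\Ga)}$ with $\Ga$ occurring in the top part of $v$.
\end{proof}

\subsection{}
\label{sec:52}

For any Wigner system and any patterns $M,\Ga$ of weight $\De$ put
\[
t_{M\Ga}(\mu)=(\,\xi_M\otimes v_\mu\,,T_\Ga(\mu))\,.
\]
These are the matrix elements of the Wigner operators between the highest
vectors. Call the system \emph{triangular} if the following three
conditions hold for each $\mu$:
\\[4pt]
(a) $t_{M\Ga}=0$ if $\hgt M>\hgt\Ga$;
\\
(b) $t_{M\Ga}=t_{\Ga M}$ if $\hgt M=\hgt\Ga$;
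\\
(c) for each $h$ the submatrix of $t$ indexed by the patterns of height
$h$ with $T_\Ga(\mu)\neq0$ is positive definite.
\\[4pt]
The construction below combines the Gram--Schmidt process with the
symmetric orthogonalization of L\"owdin. For the use of extremal
projectors in the case $n=3$ see \cite{A}.

\begin{theorem}
\label{triang}
For any $n$, $\la$ and $\De$ there is exactly one triangular Wigner
system. In this system $T_\Ga(\mu)=0$ if and only if
$\mu_k-\mu_{k+1}<\ep_k(\Ga)$ for some $k$.
\end{theorem}

\begin{proof}
Fix $\mu$. Let $F_h\subset S(\mu)$ consist of those vectors $s$ for which
$\ell(s)$ involves only patterns of height at most $h$. Let $F^h$ be the
orthogonal complement of $F_{h-1}$ in $F_h$. Let $V_h$ be the span of the
$\xi_\Ga$ with $\Ga$ admissible of height $h$. By Proposition \ref{top},
taking the component of $\ell(s)$ of height $h$ gives an isomorphism
$\ell_h:F^h\to V_h$. It has a unique polar decomposition $\ell_h=A_hO_h$
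where $O_h:F^h\to V_h$ is an isometry and $A_h$ is positive definite. Put
$T_\Ga(\mu)=O_h^{-1}\xi_\Ga$ if $\Ga$ is admissible of height $h$. Put
$T_\Ga(\mu)=0$ if $\Ga$ is not admissible. This system is triangular.

Conversely, take any triangular system. By (a) and (c) its non-zero
vectors of height $h$ lie in $F_h$ and are linearly independent modulo
$F_{h-1}$. All the non-zero vectors make an orthonormal basis of
$S(\mu)$, so those of height $h$ make one of $F^h$. By (b) and (c) their
images under $\ell_h$ span the same space as the $\xi_\Ga$ of height $h$
with $T_\Ga(\mu)\neq0$. Hence these $\Ga$ are the admissible patterns of
height $h$. The uniqueness of the polar decomposition completes the proof.
\end{proof}

The system can be computed directly from Proposition \ref{gram}. We have
$Q(\mu)=t\,t^*$. Let $t_0$ and $Q_0$ be the submatrices of $t$ and
$Q(\mu)$ indexed by the admissible patterns. Then $Q_0=t_0\,t_0^*$ where
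$t_0$ is block triangular with positive definite diagonal blocks. Thus
$t_0$ is the block Cholesky factor of $Q_0$. It is determined by $Q_0$,
and depends on it continuously. For admissible $\Ga$ we then get
\begin{equation}
\label{formula}
T_\Ga(\mu)=\sum_M\,(t_0^{-1})_{\Ga M}\;\ell^*\xi_M
\end{equation}
where $M$ runs through the admissible patterns.

\subsection{}
\label{sec:53}

Let $\Ga'$ be the pattern obtained by deleting the top row of $\Ga$. The
triangular system for $\U(n-1)$ provides a vector $T_{\Ga'}(\mu')$ in the
subspace $L_{\ga_{n-1}}\otimes L_{\mu'}$ of $V\otimes L_\mu$, in the
notation of Subsection \ref{sec:41}.

\begin{prop}
\label{limit}
For the triangular systems, $|\,T_\Ga(\mu)-T_{\Ga'}(\mu')\,|\to0$ when
$\mu'$ is fixed and $\mu_n\to-\infty$. In particular, they split under
$\U(n-1)$. If all the $m_i$ tend to infinity, then
$|\,T_\Ga(\mu)-\xi_\Ga\otimes v_\mu\,|\to0$.
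\end{prop}

\begin{proof}
For large $-\mu_n$ the pattern $\Ga$ is admissible for $\mu$ exactly when
$\Ga'$ is admissible for $\mu'$. We may assume that both are. In
Proposition \ref{gram} the factors $Z_{in}$ tend to the identity. So
$Q(\mu)$ tends to the direct sum of the operators $Q(\mu')$ for the
$\gl_{n-1}$-submodules of $V$. The difference $\hgt\Ga-\hgt\Ga'$ depends
only on $\ga_{n-1}$. Hence the direct sum of the matrices $t_0$ for these
submodules is the block Cholesky factor of the limit of $Q_0$. It is
therefore the limit of $t_0$. Applying $\ell$ to \eqref{formula} we get
$\ell\,T_\Ga(\mu)\to\ell\,T_{\Ga'}(\mu')$.

The projection of $T_\Ga(\mu)$ to the fixed space $V\otimes L_{\mu'}$ is
$\gl_{n-1}$-singular, and has the same component along $v_\mu$ as
$T_\Ga(\mu)$. By Proposition \ref{prv}(i) it tends to $T_{\Ga'}(\mu')$.
The latter is a unit vector, so the remaining part of the unit vector
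$T_\Ga(\mu)$ tends to zero. The last statement follows from
\eqref{formula} and Corollary \ref{far}.
\end{proof}

\subsection{}
\label{sec:54}

The conjugate pattern $\bar\Ga$ has the rows
$\bar\ga_k=(-\ga_{kk},\ldots,-\ga_{k1})$. Its weight is opposite to that
of $\Ga$, and $\hgt\bar\Ga=\hgt\Ga$. Let $\iota:L_\la\to L_{\bar\la}$ be
an isometry such that $\iota\,E_{ij}=-E_{ji}\,\iota$. Then
$\iota\,\xi_\Ga=\pm\,\xi_{\bar\Ga}$. By our choice of signs in Subsection
\ref{sec:11}, the sign here changes along each non-zero matrix element of
any $e_k$. So it depends only on the weight of $\Ga$. Normalize $\iota$
so that the sign is plus for the weight $\De$.

Let $\mu$ and $\nu=\mu+\De$ be dominant. A vector $s\in S(\mu)$ is the
image of $v_\nu$ under an intertwining map $\sum_M\xi_M\otimes\Phi_M$,
where $\Phi_M:L_\nu\to L_\mu$ and $M$ runs through all patterns of top row
$\la$. Then $\sum_M\iota\,\xi_M\otimes\Phi_M^*$ is an intertwining map
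$L_\mu\to L_{\bar\la}\otimes L_\nu$. Denote by $s^\dagger$ the image of
$v_\mu$ under the latter map.

\begin{prop}
\label{adjoint}
The triangular systems for $(\la,\De)$ and for $(\bar\la,-\De)$ are
related by
\[
T_{\bar\Ga}(\nu)=
\Bigl(\,\frac{\dim L_\mu}{\dim L_\nu}\,\Bigr)^{1/2}\,T_\Ga(\mu)^\dagger.
\]
\end{prop}

\begin{proof}
The map $s\mapsto s^\dagger$ is a linear bijection between the two
multiplicity spaces. By computing the sum of the traces of
$\Phi_M^*\Phi_M$ in two ways, we get
\[
|\,s\,|^2\dim L_\nu=|\,s^\dagger|^2\dim L_\mu\,.
\]
So the non-zero vectors on the right hand side of the stated equality
make an orthonormal basis. Further,
\[
\ell(s^\dagger)=\sum_M\,(\Phi_M\,v_\nu\,,v_\mu)\;\iota\,\xi_M
=\iota\,\ell(s)\,.
\]
Hence the matrix $t$ for these vectors is a positive multiple of
$t(\mu)$, with every pattern replaced by its conjugate. Conjugation
preserves the heights, so the conditions (a) to (c) still hold. The
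uniqueness argument in the proof of Theorem \ref{triang} now gives the
result.
\end{proof}

\end{document}
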